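\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem 3A}
\newtheorem*{theoremB}{Theorem 3B}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{remark*}{Remark}

\newcommand{\loc}{{\rm loc}}
\newcommand{\mydiv}{{\rm div\,}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[The sharp form-bound for the Gaussian lower bound]{Gaussian lower bound for parabolic equations with form-bounded drift: the sharp range of the form-bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a\ge\sigma I$ be a bounded measurable symmetric matrix on $\R^d$, and let the vector field $b$ have form-bound $\delta$. Put $\delta_3=36$ and $\delta_d=4(\frac{d-2}{d-3})^2$ for $d\ge4$. For the operator $-\nabla\cdot a\cdot\nabla+b\cdot\nabla$ we show the following.

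(1) If $\delta<\delta_d\sigma^2$ and the negative part of $\mydiv b$ has finite, not necessarily small, Kato norm, then a Gaussian lower bound holds for the regularized heat kernels and for all their limits. Kinzebulatov and Sem\"enov had proved this for $\delta<4\sigma^2$ and $\mydiv b\ge0$.

(2) In every dimension the bound can fail at $\delta=\delta_d\sigma^2$, even if $\mydiv b\ge0$.

(3) The regularized semigroups are relatively compact for all $\delta<\delta_d\sigma^2$, and they converge up to and slightly beyond $\delta=4\sigma^2$. In high dimensions convergence does not extend to the whole range.
\end{abstract}

\maketitle

\section{Introduction and main results}

\noindent\textbf{1.~}How large can the singularities of $b$ be if the heat kernel of
\[
(\partial_t-\nabla\cdot a\cdot\nabla+b\cdot\nabla)u=0\quad\text{on }]0,\infty[\times\R^d,\quad d\ge3,
\]
is to dominate a Gaussian? The coefficients depend only on $x$, and $a$ is measurable with
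\begin{equation}
\tag{$H_{\sigma,\xi}$}
a=a^*,\qquad \sigma I\le a\le\xi I,\qquad 0<\sigma<\xi<\infty.
\end{equation}
We write $\langle f\rangle=\int_{\R^d}f\,dx$ and $\langle f,g\rangle=\langle fg\rangle$.

\begin{definition*}
We write $b\in\mathbf F_\delta$ (form-bounded vector fields) if $|b|\in L^2_\loc$ and, for some $c(\delta)\ge0$,
\[
\|bf\|_2^2\le\delta\|\nabla f\|_2^2+c(\delta)\|f\|_2^2,\qquad f\in W^{1,2}.
\]
We write $V\in\mathbf K^d_\nu$ (the Kato class) if $\|(\lambda-\Delta)^{-1}|V|\|_\infty\le\nu$ for some $\lambda\ge0$.
\end{definition*}

Kinzebulatov and Sem\"enov \cite[Theorem 1]{KiS} proved a Gaussian lower bound for $b\in\mathbf F_\delta$ with $\delta<4\sigma^2$ and $\mydiv b\ge0$. A Gaussian upper bound may fail under these hypotheses. We show that the optimal replacement for the constant $4$ is
\[
\delta_d:=4\min\Big\{\frac d{d-2},\frac{d-2}{d-3}\Big\}^2=
\begin{cases}36,&d=3,\\[1mm] 4\big(\frac{d-2}{d-3}\big)^2,&d\ge4.\end{cases}
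\]

\medskip
\noindent\textbf{2.~}We regularize as in \cite{KiS}. Let $E_\varepsilon=e^{\varepsilon\Delta}$, $a_{\varepsilon_1}=E_{\varepsilon_1}a$, $b_\varepsilon=E_\varepsilon b$ and
\[
\Lambda_{\varepsilon_1,\varepsilon}=-\nabla\cdot a_{\varepsilon_1}\cdot\nabla+b_\varepsilon\cdot\nabla.
\]
When $a=I$ we write $\Lambda_\varepsilon$. The functions $a_{\varepsilon_1}$, $b_\varepsilon$, $E_\varepsilon V$ are bounded together with all their derivatives. They belong to $(H_{\sigma,\xi})$, $\mathbf F_\delta$, $\mathbf K^d_\nu$, respectively, with unchanged $c(\delta)$ and $\lambda$ \cite[Sect.\,3.6, 4.1]{KiS}.

Let $C_\infty$ be the space of continuous functions vanishing at infinity. A \emph{limit semigroup} is a strong limit of $e^{-t\Lambda_{\varepsilon_1,\varepsilon}}$ in $C_\infty$, locally uniform in $t\ge0$, along a sequence $(\varepsilon_1,\varepsilon)\to(0,0)$.

\medskip
\noindent\textbf{3.~}Our results are as follows. Let $k_c(t,x)=(4\pi ct)^{-d/2}e^{-|x|^2/(4ct)}$.

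\begin{theorem}[Lower bound]\label{thm1}
Let $d\ge3$, $a\in(H_{\sigma,\xi})$ and $b\in\mathbf F_\delta$ with $\delta<\delta_d\sigma^2$.

{\rm(\textit{i})} Every sequence $(\varepsilon_1,\varepsilon)\to(0,0)$ has a subsequence that determines a limit semigroup. Every limit semigroup $e^{-t\Lambda}$ is a conservative Feller semigroup of integral operators. For $g\in C_\infty$ and $\mu>0$, the function $f=(\mu+\Lambda)^{-1}g$ lies in $W^{1,2}_\loc$ and solves $(\mu-\nabla\cdot a\cdot\nabla+b\cdot\nabla)f=g$ weakly.

{\rm(\textit{ii})} Assume also that $\mydiv b\ge-V$ in the sense of distributions, where $0\le V\in\mathbf K^d_\nu$ and $\nu<\infty$ is arbitrary. Then the heat kernel of every $\Lambda_{\varepsilon_1,\varepsilon}$, and that of every limit semigroup, satisfies
\begin{equation}\label{LGB}
\tag{LGB}
u(t,x,y)\ge c_1e^{-c_0t}k_{c_2}(t,x-y)
\end{equation}
for all $t>0$, $x\in\R^d$ and a.e.\ $y\in\R^d$. Here $c_0=C(c(\delta)+\lambda)$, and $C,c_1,c_2>0$ depend only on $d,\sigma,\xi,\delta,\nu$.
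\end{theorem}

In the counterexamples $a=I$ and $\sigma=1$. Multiplying the operator by $\sigma$ gives the general case.

\begin{theorem}[Sharpness]\label{thm2}
For every $d\ge3$ there is $b\in\mathbf F_{\delta_d}$ with $\mydiv b\ge0$ and the following property. There are no $\varepsilon_n\downarrow0$ and $c_0\ge0$, $c_1,c_2>0$ such that
\begin{equation}\label{weakLGB}
\liminf_n\langle f,e^{-t\Lambda_{\varepsilon_n}}g\rangle\ge c_1e^{-c_0t}\langle f,e^{c_2t\Delta}g\rangle\quad\text{for all }t>0,\ 0\le f,g\in C_c^\infty.
\end{equation}
Thus \eqref{LGB} holds neither uniformly in $\varepsilon$ nor for any weak limit of the semigroups.
\end{theorem}

For $\delta<4\sigma^2$ the whole regularized family converges \cite{KiS}. The next two theorems show that this persists beyond $4\sigma^2$, but that the subsequences in Theorem \ref{thm1} cannot be dispensed with.

\begin{theoremA}[Convergence]
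There is $\epsilon_0=\epsilon_0(d,\xi/\sigma)>0$ such that for $b\in\mathbf F_\delta$ with $\delta<(4+\epsilon_0)\sigma^2$ the limit semigroup is unique. Hence $e^{-t\Lambda_{\varepsilon_1,\varepsilon}}$ converges strongly in $C_\infty$ as $(\varepsilon_1,\varepsilon)\to(0,0)$.
\end{theoremA}

\begin{theoremB}[Failure of convergence]
For all sufficiently large $d$ there is $b\in\mathbf F_\delta$ with $\delta<\delta_d$, $c(\delta)=0$ and $\mydiv b\ge0$ such that $e^{-t\Lambda_\varepsilon}$ has at least two limit semigroups.
\end{theoremB}

\begin{remark*}
1.~The Hardy drift $cx/|x|^2$ traps the diffusion at the origin when $\delta=4(\frac d{d-2})^2$. This number equals $\delta_d$ only for $d=3,4$. For $d\ge5$ a different obstruction comes first: the diffusion is attracted to a line and then swept along it.

2.~We do not determine the exact form-bound at which convergence is lost, nor whether it is lost below $\delta_d$ in low dimensions.
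\end{remark*}

\medskip
\noindent\textbf{4.~Existing results.} For $a=I$ and $\mydiv b=0$, the lower bound with arbitrary $\delta$ is due to Liskevich and Zhang \cite{LZ}. Two-sided bounds with arbitrary $\delta$, and for larger classes of drifts, are proved in \cite{KiS,KiS2}. They require both parts of $\mydiv b$ to have small Kato norm. Theorem \ref{thm1} puts no condition on the positive part, and no smallness condition on the negative part. The elliptic theory of Mayboroda and Pacati \cite{MP} also allows arbitrary $\delta$, but needs a small form-bound for $(\mydiv b)_+$.

Without conditions on the divergence, a Feller semigroup for $a=I$ and $\delta<4$ was constructed in \cite{KiS3}; see \cite{KiV} for an added ${\rm BMO}^{-1}$ drift. For $\delta=4$ a semigroup in an Orlicz space is known on the torus \cite{Ki} and, under further restrictions on $b$, on $\R^d$ \cite{KiS3}. These papers point out that the constant $4$ is asymptotically sharp as $d\to\infty$. We know of no earlier result covering the class $\mathbf F_\delta$ with $\delta>4\sigma^2$ without an upper bound on $\mydiv b$.

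\medskip
\noindent\textbf{5.~On the proof of Theorem \ref{thm1}.} We estimate the forward equation in $L^p$ with $p<1$, as Moser \cite{M} does for supersolutions. This is possible whenever $p<2/\sqrt\delta$. The Sobolev inequality in $\R^d$ then excludes concentration if $p>\frac{d-2}d$. The Sobolev inequality on a well chosen sphere bounds the outgoing flux if $p>\frac{d-3}{d-2}$. The gain of a dimension on spheres is a known device in local boundedness estimates; see Bella and Sch\"affner \cite{BS}, Albritton and Dong \cite{AD} and the references there. The two estimates feed into Nash's $G$-bound \cite{N}. The auxiliary operator in Section \ref{aux} is of the kind used in \cite{KiS}. A large Kato norm is handled by dividing the time scales into finitely many blocks, each carrying a small part of that norm.

\medskip
\noindent\textbf{6.~On the proof of Theorem 3B.} The drift copies a sign from each scale to the next larger one, and averaging over many excursions corrects the errors. This resembles von Neumann's reliable computation with unreliable components \cite{vN}. The sign that reaches the unit scale depends on where the mollifier cuts off the cascade.

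\tableofcontents

\section{Preliminaries}\label{prelim}

Dividing the operator by $\sigma$, we take $\sigma=1$. Put $R_0=(c(\delta)+\lambda)^{-1/2}\in]0,\infty]$, with $\lambda=0$ when $V$ is not involved. The dilation
\[
a\mapsto a(R\,\cdot),\qquad b\mapsto Rb(R\,\cdot),\qquad V\mapsto R^2V(R\,\cdot)
\]
preserves $\xi,\delta,\nu$ and multiplies $c(\delta),\lambda$ by $R^2$. We therefore assume
\[
\sigma=1,\qquad c(\delta)\le1,\qquad\lambda\le1.
\]
Estimates obtained in this way apply to the original operator at every scale $R\le R_0$. A constant is \emph{generic} if it depends only on $d,\xi,\delta$ and, in Section \ref{apriori}, on $\nu$. The letters $c,C$ denote positive generic constants. Subscripts indicate further dependence.

In the a priori estimates $a,b,V$ are smooth and bounded with all derivatives. We write
\[
\Lambda=-\nabla\cdot a\cdot\nabla+b\cdot\nabla,\qquad \Lambda^*w=-\nabla\cdot(a\nabla w+bw).
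\]
Let $X_t$ be the diffusion with generator $-\Lambda$, let $u(t,x,\cdot)$ be its transition density, and let $\tau_{x,R}$ be its exit time from $B(x,R)$. Then $u>0$, $\langle u(t,x,\cdot)\rangle=1$, and $(\partial_t+\Lambda^*)u(t,x,\cdot)=0$.

Since $\delta<\delta_d$, we can fix $p$ with
\begin{equation}\label{p}
\max\Big\{1,\frac{\sqrt\delta}2\Big\}<\frac1p<\min\Big\{\frac d{d-2},\frac{d-2}{d-3}\Big\}.
\end{equation}
The next lemma uses only the left inequality.

\begin{lemma}\label{energy}
Let $0\le\eta\in C_c^\infty$. Let $w>0$ be smooth and satisfy $(\partial_t+\Lambda^*)w\ge0$ near the support of $\eta$. Then $v=w^{p/2}$ satisfies
\begin{equation}\label{en1}
\frac d{dt}\|\eta v\|_2^2\ge c\big(\|\eta\nabla v\|_2^2+\|\eta bv\|_2^2\big)-C\|(\eta+|\nabla\eta|)v\|_2^2.
\end{equation}
If $\rho>0$ is smooth and $(1+\Lambda^*)\rho\ge0$ near the support of $\eta$, then $v=\rho^{p/2}$ satisfies
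\begin{equation}\label{en2}
\|\eta\nabla v\|_2^2+\|\eta bv\|_2^2\le C\|(\eta+|\nabla\eta|)v\|_2^2.
\end{equation}
\end{lemma}

\begin{proof}
Put $J=\frac2pa\nabla v+bv$ and $S=\|(\eta+|\nabla\eta|)v\|_2$. Testing with $\eta^2w^{p-1}$ gives
\[
\frac1p\frac d{dt}\|\eta v\|_2^2\ge\frac{2(1-p)}p\langle\eta^2J\cdot\nabla v\rangle-2\langle\eta vJ\cdot\nabla\eta\rangle.
\]
By form-boundedness, $\|\eta bv\|_2\le\sqrt\delta\|\eta\nabla v\|_2+CS$. So the right-hand side is at least
\[
\frac{2(1-p)}p\Big(\frac2p-\sqrt\delta\Big)\|\eta\nabla v\|_2^2-CS\|\eta\nabla v\|_2-CS^2.
\]
The first coefficient is positive, and \eqref{en1} follows. For \eqref{en2} take $w=e^t\rho$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

The hypothesis on $\mydiv b$ is used only in Sections \ref{aux} and \ref{apriori}.

\subsection{Exit time bound}

\begin{proposition}\label{exit}
There is a generic $\ell>0$ such that, for all $x\in\R^d$, $R>0$ and $r,t\in]0,1]$,
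\begin{align}
\E_xe^{-\tau_{x,R}/r^2}&\le e^{-\ell\lfloor R/r\rfloor},\label{exit1}\\
\PP_x(\tau_{x,R}\le t)&\le Ce^{-cR^2/t}.\label{exit2}
\end{align}
\end{proposition}

\begin{proof}
Let $\rho(y)$ be the Dirichlet Green function of $1+\Lambda$ in $B(x,1)$, with first argument $x$. It is smooth and positive away from $x$, and $(1+\Lambda^*)\rho$ is the Dirac mass at $x$. Its total mass is $M=1-\E_xe^{-\tau_{x,1}}$.

Put $v=\rho^{p/2}$. Apply \eqref{en2} with $\eta$ supported in $\{\frac14<|y-x|<1\}$ and equal to $1$ on $\{\frac12<|y-x|<\frac34\}$. By H\"older's inequality, $\int v^2\le CM^p$. Hence there is $s\in]\frac12,\frac34[$ such that, on $\Sigma=\partial B(x,s)$,
\[
\int_\Sigma\big(v^2+|\nabla v|^2+|b|^2v^2\big)\le CM^p.
\]
For $d\ge4$, \eqref{p} gives $\frac{2(2-p)}p<\frac{2(d-1)}{d-3}$. For $d=3$, $W^{1,2}(\Sigma)$ embeds in $L^q(\Sigma)$ for all finite $q$. In either case the Sobolev inequality on $\Sigma$ yields
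\[
\int_\Sigma\rho^{2-p}=\int_\Sigma v^{2(2-p)/p}\le CM^{2-p}.
\]
Let $n$ be the outer normal. By the divergence theorem and the Cauchy--Schwarz inequality,
\begin{align*}
1-M\le1-\int_{B(x,s)}\rho&=-\int_\Sigma(a\nabla\rho+b\rho)\cdot n\\
&\le C\int_\Sigma(|\nabla v|+|b|v)\rho^{1-p/2}\le CM^{p/2}M^{1-p/2}=CM.
\end{align*}
Thus $M\ge c$. By scaling, $\E_xe^{-\tau_{x,r}/r^2}\le e^{-\ell}$ for all $x$ and $r\le1$.

The rest is a chaining argument of the Barlow--Bass type \cite{BB}. To leave $B(x,R)$ the process must make at least $\lfloor R/r\rfloor$ successive displacements of length $r$. So the strong Markov property gives \eqref{exit1}, and therefore
\[
\PP_x(\tau_{x,R}\le t)\le\exp\big(\ell+t/r^2-\ell R/r\big).
\]
If $R\ge2\sqrt t/\ell$, take $r=2t/(\ell R)\le1$ to obtain \eqref{exit2}. For smaller $R$, \eqref{exit2} is trivial.
\end{proof}

\subsection{Integral bound on the heat kernel}

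Put $q=\frac{pd}{d-2}$. By \eqref{p}, $q>1$.

\begin{proposition}\label{integral}
For all $x,z\in\R^d$, $K\ge1$ and Borel $E\subset B(z,K)$,
\begin{align}
\int_0^1\|\mathbf 1_{B(z,K)}u(t,x,\cdot)\|_q^p\,dt&\le C_K,\label{int1}\\
\int_0^1\PP_x(X_t\in E)\,dt&\le C_K|E|^{p/q'}.\label{int2}
\end{align}
\end{proposition}

\begin{proof}
Use \eqref{en1} with $w=u(t,x,\cdot)$ and a cutoff $\eta$ equal to $1$ on $B(z,K)$. Since $\langle w\rangle=1$ and $p<1$, both $\|\eta v\|_2$ and $\|v\nabla\eta\|_2$ are at most $C_K$. Integration in time gives $\int_0^1\|\nabla(\eta v)\|_2^2dt\le C_K$. The Sobolev inequality turns this into \eqref{int1}. For \eqref{int2}, note that
\[
\PP_x(X_t\in E)\le\PP_x(X_t\in E)^p\le\|\mathbf 1_Eu(t,x,\cdot)\|_q^p\,|E|^{p/q'}.\qedhere
\]
\end{proof}

\subsection{$G$-bound}

We use a local form of the logarithmic estimate of Nash and Moser \cite{N,M}. Write $\log_-s=\max\{0,-\log s\}$.

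\begin{lemma}\label{log}
Let $K\ge1$, $\theta\in]0,1[$, $r\in]0,1]$, $m>0$. Let $w>0$ be a smooth solution of $(\partial_t+\Lambda^*)w=0$ on $]t_0-r^2,t_0]\times\R^d$. Suppose that
\[
|\{w(t,\cdot)\ge m\}\cap B(y,Kr)|\ge\theta r^d
\]
for all $t$ in a set $T\subset]t_0-r^2,t_0[$ with $|T|\ge\theta r^2$. Then
\[
r^{-d}\int_{B(y,Kr)}\log_-\frac{w(t_0,\cdot)}m\le C_{K,\theta}.
\]
\end{lemma}

\begin{proof}
We may assume $r=m=t_0=1$. Let $\eta$ be a smooth cutoff, radially nonincreasing about $y$, equal to $1$ on $B(y,K)$ and supported in $B(y,2K)$. The function $\phi(w)=\log(1+1/w)$ satisfies
\[
\phi''\ge(\phi')^2,\qquad w^2\phi''\le1,\qquad w|\phi'|\le1.
\]
Put $\mathcal N=\langle\eta^2\phi''(w)|\nabla w|^2\rangle\ge\|\eta\nabla\phi(w)\|_2^2$. Since $\|\eta b\|_2\le C_K$,
\begin{align*}
\frac d{dt}\langle\eta^2\phi(w)\rangle&=-\big\langle(a\nabla w+bw)\cdot(\eta^2\phi''\nabla w+2\eta\phi'\nabla\eta)\big\rangle\\
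&\le-\mathcal N+\big(\|\eta b\|_2+2\xi\|\nabla\eta\|_2\big)\mathcal N^{1/2}+2\|\eta b\|_2\|\nabla\eta\|_2\le C_K-\tfrac12\mathcal N.
\end{align*}
Let $G=\langle\eta^2\phi(w)\rangle/\langle\eta^2\rangle$. We have $\phi(w)\le\log2$ where $w\ge1$. So the weighted Poincar\'e inequality (Appendix \ref{app}) gives $\mathcal N\ge c_{K,\theta}(G-\log2)_+^2$ for $t\in T$.

Hence $g(t)=G(t)-C_Kt-\log2$, with a suitable $C_K$, satisfies $g'\le-c_{K,\theta}\,g_+^2\mathbf 1_T$. If $g(1)>0$, then $g>0$ on $]0,1]$, and integration of $(1/g)'$ gives $1/g(1)\ge c_{K,\theta}\,\theta$. Thus $G(1)\le C_{K,\theta}$. Finally, $\log_-w\le\phi(w)$.
\end{proof}

\begin{proposition}\label{G}
For all $x\in\R^d$, $K\ge1$ and $t\in[\frac12,1]$,
\[
\int_{B(x,K)}\log_-u(t,x,\cdot)\le C_K.
\]
\end{proposition}

\begin{proof}
By \eqref{exit2} there is a generic $K_0$ such that $\int_Bu(s,x,\cdot)\ge\frac12$ for all $s\le1$, where $B=B(x,K_0)$. By \eqref{int1}, $\|\mathbf 1_Bu(s,x,\cdot)\|_q\le C$ for all $s$ in a set $T\subset]0,\frac12[$ of measure at least $\frac14$. With $m=(4|B|)^{-1}$ we get, for $s\in T$,
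\[
\tfrac12\le\tfrac14+C\,|\{u(s,x,\cdot)\ge m\}\cap B|^{1/q'}.
\]
Apply Lemma \ref{log} with $t_0=t$, $r=\sqrt t$, $y=x$, and with $2\max\{K,K_0\}$ in place of $K$.
\end{proof}

\subsection{Upper bound for the auxiliary operator $-\nabla\cdot a\cdot\nabla-b\cdot\nabla+V$}\label{aux}

Assume now that $V\ge0$ and $W:=\mydiv b+V\ge0$. Put
\[
H=-\nabla\cdot a\cdot\nabla-b\cdot\nabla+V,
\]
and let $h$ be its heat kernel. Then $H=\Lambda^*+W$ and $H^*=\Lambda+W$. In particular,
\begin{equation}\label{dom}
e^{-t\Lambda^*}f\ge e^{-tH}f\quad\text{for }f\ge0.
\end{equation}

\begin{proposition}\label{hbound}
There is a generic $c_3>0$ such that $h(t,z,z')\le Ck_{c_3}(t,z-z')$ for $0<t\le1$.
\end{proposition}

\begin{proof}
Both $e^{-tH}$ and $e^{-tH^*}$ are sub-Markovian, and
\[
\langle Hf,f\rangle=\langle a\nabla f\cdot\nabla f\rangle+\tfrac12\langle(V+W)f^2\rangle\ge\|\nabla f\|_2^2.
\]
So Nash's inequality gives $h\le Ct^{-d/2}$ \cite{N,FS}.

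Let $\tilde u$ be the heat kernel of $-\nabla\cdot a\cdot\nabla-b\cdot\nabla$. Then $h(t,z,\cdot)\le\tilde u(t,z,\cdot)$ and $h(t,\cdot,z')\le u(t,z',\cdot)$. The bound \eqref{exit2} applies to both $b$ and $-b$. In the identity $h(t,z,z')=\langle h(\frac t2,z,\cdot)h(\frac t2,\cdot,z')\rangle$, each point of integration is at distance at least $\frac12|z-z'|$ from $z$ or from $z'$. Hence $h(t,z,z')\le Ct^{-d/2}e^{-c|z-z'|^2/t}$.
\end{proof}

\subsection{A priori lower bound}\label{apriori}

Fix $x,y$ with $|x-y|\le1$. For $0<\tau\le\frac12$ and $t>0$ put
\[
w_\tau=u(1-\tau,x,\cdot),\qquad\pi_{t,\tau}=\frac1{|B(y,\sqrt\tau)|}\int_{B(y,\sqrt\tau)}h(t,z,\cdot)\,dz.
\]
The normalized indicator of $B(y,\sqrt\tau)$ is at most $Ck_{c_3}(\tau,y-\cdot)$. So Proposition \ref{hbound} gives
\begin{equation}\label{pi}
\pi_{t,\tau}\le C_1k_{c_3}(t+\tau,y-\cdot),\qquad t\le1.
\end{equation}
Choose a generic $K\ge2$ with $C_1\int_{|z|>K}k_{c_3}(1,z)dz\le\frac1{16}$. For $0\le s\le\frac14$ define
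\[
A(s)=\sup_{s\le\tau\le\frac12,\ \tau>0}\tau^{-d/2}\int_{B(y,K\sqrt\tau)}\log_-w_\tau,\qquad
\Phi(s)=\int_0^s\langle Vk_{c_3}(t,y-\cdot)\rangle dt.
\]
Proposition \ref{G} gives $A(\frac14)\le C$. The function $\Phi$ is continuous and nondecreasing, and $\Phi(\frac14)\le C\|(1-\Delta)^{-1}V\|_\infty\le C\nu$.

\begin{claim}\label{block}
If $0\le s'<s\le\frac14$ and $\Phi(s)-\Phi(s')\le(8C_1)^{-1}$, then $A(s')\le C(1+A(s))$.
\end{claim}

\begin{proof}
Put $m=\frac12e^{-C_2(1+A(s))}$, with $C_2$ large and generic. We first show that
\begin{equation}\label{half}
w_\tau\ge m\text{ on at least half of }B(y,\sqrt\tau)\quad\text{for every }\tau\in]s',\tfrac12].
\end{equation}
For $\tau\ge s$ this is Chebyshev's inequality.

Let $s'<\tau<s$. Since $H1=V$, \eqref{pi} gives
\[
\langle\pi_{s-\tau,\tau}\rangle=1-\int_0^{s-\tau}\langle V\pi_{t,\tau}\rangle dt\ge1-C_1\big(\Phi(s)-\Phi(\tau)\big)\ge\tfrac78.
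\]
Let $E=\{w_s\ge2m\}$. The set $B(y,K\sqrt s)\setminus E$ has measure at most $s^{d/2}/C_2$. By \eqref{pi} and the choice of $K$,
\[
\int_E\pi_{s-\tau,\tau}\ge\tfrac78-\tfrac1{16}-C/C_2\ge\tfrac34.
\]
Thus $F=e^{-(s-\tau)H}\mathbf 1_E$ takes values in $[0,1]$ and has mean at least $\frac34$ over $B(y,\sqrt\tau)$. So $F\ge\frac12$ on at least half of this ball. By \eqref{dom}, $w_\tau=e^{-(s-\tau)\Lambda^*}w_s\ge2mF$. This proves \eqref{half}.

Now let $s'\le\tau\le s$, $\tau>0$. By \eqref{half} on $]\tau,2\tau[$, Lemma \ref{log} applies with $t_0=1-\tau$ and $r=\sqrt\tau$. It gives
\[
\tau^{-d/2}\int_{B(y,K\sqrt\tau)}\log_-w_\tau\le C+C\log\frac1m\le C(1+A(s)).\qedhere
\]
\end{proof}

Divide $[0,\frac14]$ into at most $1+C\nu$ intervals on each of which $\Phi$ increases by at most $(8C_1)^{-1}$. Claim \ref{block}, applied to these intervals from right to left, gives $A(0)\le C$. Letting $\tau\downarrow0$ and using the continuity of $u$, we obtain $u(1,x,y)\ge c$.

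Undoing the normalization of Section \ref{prelim}, we have proved that
\[
u(t,x,y)\ge ct^{-d/2}\quad\text{if }|x-y|\le\sqrt t\le R_0.
\]
For arbitrary $t,x,y$, let $n$ be the least integer greater than $9|x-y|^2/t+t/R_0^2$. Use the Chapman--Kolmogorov identity with $n$ equal time steps, integrating over balls of radius $\frac13\sqrt{t/n}$ centred at equally spaced points of the segment $[x,y]$, as in \cite{FS}. The result is $u(t,x,y)\ge c^nt^{-d/2}$, which is \eqref{LGB}.

Since $\mydiv b_\varepsilon\ge-E_\varepsilon V$, this proves \eqref{LGB} for every $\Lambda_{\varepsilon_1,\varepsilon}$, with the stated constants.

\subsection{A posteriori lower bound}\label{apost}

We return to the normalization of Section \ref{prelim} and need one more a priori estimate.

\begin{proposition}\label{holder}
There is a generic $\alpha\in]0,1[$ such that, for bounded Borel $f$ and $0<t\le t'$,
\[
|e^{-t\Lambda}f(x)-e^{-t'\Lambda}f(x')|\le C\|f\|_\infty\Big(\frac{|x-x'|+\sqrt{t'-t}}{\sqrt t\wedge1}\Big)^\alpha.
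\]
\end{proposition}

\begin{proof}
Let $t\in[\frac12,1]$ and $x\in B(z,1)$. By Proposition \ref{G}, $u(t,x,\cdot)\ge c$ on three quarters of $B(z,1)$. So the minimum of any two such densities has integral at least $2\gamma$, with $\gamma>0$ generic. By \eqref{exit2}, choose a generic $K$ with $\PP_x(\tau_{x,K-1}\le1)\le\gamma/2$.

Let $F$ solve $(\partial_t+\Lambda)F=0$, with $0\le F\le1$ on $[0,1]\times B(z,K)$. By It\^o's formula,
\[
\big|F(t,x)-\langle u(t,x,\cdot)\mathbf 1_{B(z,K)}F(0,\cdot)\rangle\big|\le\gamma/2.
\]
Hence the oscillation of $F$ on $[\frac12,1]\times B(z,1)$ is at most $1-2\gamma+\gamma=1-\gamma$. Iterating this over a geometric sequence of scales gives the assertion.
\end{proof}

Let $\Lambda_n$, with coefficients $a_n,b_n$, correspond to a sequence $(\varepsilon_1,\varepsilon)\to(0,0)$, and let $f\in C_c$. By \eqref{exit2}, $\|e^{-t\Lambda_n}f-f\|_\infty\to0$ as $t\downarrow0$, uniformly in $n$. By \eqref{exit1}, $e^{-t\Lambda_n}f$ vanishes at infinity uniformly in $n$ and locally uniformly in $t$. Proposition \ref{holder}, the Arzel\`a--Ascoli theorem and a diagonal argument now give a limit semigroup $e^{-t\Lambda}$. It is a Feller semigroup, and it is conservative by \eqref{exit1}.

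Let $E$ be an open subset of a unit ball, and let $0<2s\le t\le1$. Proposition \ref{holder} and \eqref{int2} give
\[
e^{-t\Lambda_n}\mathbf 1_E(x)\le\frac1s\int_{t-s}^te^{-t'\Lambda_n}\mathbf 1_E(x)\,dt'+C_ts^{\alpha/2}\le Cs^{-1}|E|^{p/q'}+C_ts^{\alpha/2}.
\]
As $E$ is open, this bound passes to the limit. So the transition probabilities of $e^{-t\Lambda}$ are absolutely continuous for $t\le1$, and then for all $t>0$. Under the hypothesis of (\textit{ii}), the inequality $e^{-t\Lambda_n}f\ge c_1e^{-c_0t}e^{c_2t\Delta}f$ for $0\le f\in C_c$ also passes to the limit. This gives \eqref{LGB} for the limit kernel.

Finally, the functions $f_n=(\mu+\Lambda_n)^{-1}g$ converge uniformly to $f=(\mu+\Lambda)^{-1}g$. Let $\eta$ be a cutoff, let $z$ be a point of its support, and let $o_n$ be the oscillation of $f_n$ on that support. Testing the equation with $\eta^2(f_n-f_n(z))$ gives
\begin{equation}\label{cacc}
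\|\eta\nabla f_n\|_2^2\le Co_n^2\big(\|\nabla\eta\|_2^2+\|\eta b_n\|_2^2\big)+Co_n\|g\|_\infty\|\eta\|_2^2.
\end{equation}
Thus $\nabla f_n\to\nabla f$ weakly in $L^2_\loc$. Since $a_n\to a$ boundedly a.e.\ and $b_n\to b$ in $L^2_\loc$, the function $f$ is a weak solution. Theorem \ref{thm1} is proved. \qed

\medskip
For later use, test the equation with $\eta^2(f_n-f)$. This gives $\langle\eta^2a_n\nabla f_n\cdot\nabla(f_n-f)\rangle\to0$, and therefore
\begin{equation}\label{strong}
\nabla f_n\to\nabla f\quad\text{strongly in }L^2_\loc.
\end{equation}

\section{Proof of Theorem \ref{thm2}}

\subsection{A criterion}

\begin{claim}\label{crit}
Let $\varphi_\varepsilon>0$ be smooth, with $F_\varepsilon:=(1+\Lambda_\varepsilon^*)\varphi_\varepsilon\ge0$. Suppose that $\varphi_\varepsilon\to\varphi$ and $F_\varepsilon\to F$ locally uniformly outside a closed null set $S$. If \eqref{weakLGB} holds, then $\int_{B(0,1)}F<\infty$.
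\end{claim}

\begin{proof}
Fix a nonzero $0\le g\in C_c^\infty(\R^d\setminus S)$. Let $g_R\ge0$ solve $(1+\Lambda_\varepsilon)g_R=g$ in $B(0,R)$ with zero boundary values. Its outer normal derivative is nonpositive, so Green's formula gives $\langle\varphi_\varepsilon,g\rangle\ge\int_{B(0,R)}F_\varepsilon g_R$. Letting $R\to\infty$, we get
\[
\langle\varphi_\varepsilon,g\rangle\ge\int_1^2e^{-t}\langle F_\varepsilon,e^{-t\Lambda_\varepsilon}g\rangle dt.
\]
Let $f\in C_c^\infty$ be supported in $(B(0,1)\setminus S)\cap\{F>0\}$, with $0\le f\le F/2$. Then $f\le F_\varepsilon$ for small $\varepsilon$. Fatou's lemma and \eqref{weakLGB} give $\langle\varphi,g\rangle\ge c\langle f\rangle$, with $c>0$ independent of $f$. Take the supremum over $f$.
\end{proof}

\subsection{Dimension $d=3$}

Let $b=3x/|x|^2$. Then $\mydiv b=3|x|^{-2}\ge0$, and $b\in\mathbf F_{36}$ by Hardy's inequality. The function $\varphi_\varepsilon=\exp(-3E_\varepsilon\log|x|)$ satisfies $\nabla\varphi_\varepsilon+b_\varepsilon\varphi_\varepsilon=0$. So $F_\varepsilon=\varphi_\varepsilon\to|x|^{-3}$, which is not integrable near $0$. By Claim \ref{crit}, \eqref{weakLGB} fails.

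\subsection{Dimensions $d\ge4$}

Write $x=(x',x_d)$ and $r=|x'|$. Let $\beta$ be continuous on $]0,\infty[$, with
\[
0\le\beta(r)\le\frac{\mathbf 1_{\{r<1/e\}}}{r\log(1/r)}
\]
and with equality on the right for small $r$. Put
\[
b=(d-2)\frac{x'}{r^2}+\beta(r)e_d.
\]
Then $\mydiv b=(d-2)(d-3)r^{-2}\ge0$.

Choose a smooth $\psi>0$ on $]0,\infty[$ that equals $\sqrt{\log(1/r)}$ for $r\le1/e$ and is constant for $r\ge1$. For $\omega=r^{-(d-3)/2}\psi(r)$ we have
\[
-\frac{\Delta\omega}\omega=\frac{(d-3)^2}{4r^2}-\frac{\psi''+\psi'/r}\psi\ge\frac{(d-3)^2}{4r^2}+\frac{\beta^2}4-C\ge\frac{|b|^2}{\delta_d}-C.
\]
The inequality $\langle(-\Delta\omega/\omega)f^2\rangle\le\|\nabla f\|_2^2$ holds for $f\in C_c^\infty(\{r>0\})$, and these functions are dense in $W^{1,2}$. Hence $b\in\mathbf F_{\delta_d}$.

Put $\beta_\varepsilon=E_\varepsilon\beta$ and $\varphi_\varepsilon=\exp\big(-(d-2)E_\varepsilon\log r-x_d\big)$. Then
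\[
\nabla\varphi_\varepsilon+b_\varepsilon\varphi_\varepsilon=(\beta_\varepsilon-1)\varphi_\varepsilon e_d,\qquad(1+\Lambda_\varepsilon^*)\varphi_\varepsilon=\beta_\varepsilon\varphi_\varepsilon.
\]
So $F=\beta(r)r^{2-d}e^{-x_d}$. This is not integrable near $0$, because $\int_0\beta(r)dr=\infty$. By Claim \ref{crit}, \eqref{weakLGB} fails. \qed

\section{Proof of Theorem 3A}

We use the normalization of Section \ref{prelim}. Let $\delta'=\frac12(4+\delta_d)$, and let $\alpha$ be the exponent in Proposition \ref{holder} for the form-bound $\delta'$. Choose $\epsilon_0>0$ so that $\delta<4+\epsilon_0$ implies $\delta\le\delta'$ and $\frac{\sqrt\delta}2<1+\frac\alpha{d-2}$. Now take $p$ with
\[
\max\Big\{1,\frac{\sqrt\delta}2\Big\}<\frac1p<1+\frac\alpha{d-2},\qquad\text{so that}\qquad s:=p\Big(1+\frac{2\alpha}{d-2}\Big)>2-p.
\]
Lemma \ref{energy} holds for this $p$.

Let $\Lambda_n$ and $\tilde\Lambda_n$ be two regularizing sequences that determine limit semigroups. Fix $g,\psi\in C_c^\infty$ with $\psi\ge0$ and $\langle\psi\rangle=1$. Put
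\[
f_n=(1+\Lambda_n)^{-1}g,\qquad\tilde f_n=(1+\tilde\Lambda_n)^{-1}g,\qquad\rho_n=(1+\tilde\Lambda_n^*)^{-1}\psi.
\]
It suffices to show that
\[
\langle\tilde f_n-f_n,\psi\rangle=\langle(a_n-\tilde a_n)\nabla f_n\cdot\nabla\rho_n\rangle+\langle\rho_n(b_n-\tilde b_n)\cdot\nabla f_n\rangle
\]
tends to zero, since one resolvent determines the generator. Let $I_n$ be the sum of the absolute values of the two integrands. With $v=\rho_n^{p/2}$,
\begin{equation}\label{In}
I_n\le C\big(|\nabla v|+|b_n|v+|\tilde b_n|v\big)\rho_n^{1-p/2}|\nabla f_n|.
\end{equation}
Constants may now depend on $g$.

Integrating Proposition \ref{holder} against $e^{-t}dt$ shows that the $f_n$ are bounded in $C^\alpha$. By \eqref{cacc} and form-boundedness,
\[
\int_{B(z,r)}|\nabla f_n|^2\le Cr^{d-2+2\alpha},\qquad r\le1.
\]
Let $B=B(z,1)$ and $M_z=\int_{B(z,2)}\rho_n$. Let $\eta$ be a cutoff in $B(z,2)$ equal to $1$ on $B$. By \eqref{en2}, $\|\nabla(\eta v)\|_2\le CM_z^{p/2}$. So the expression in parentheses in \eqref{In} has $L^2(B)$ norm at most $CM_z^{p/2}$. Adams' inequality (Appendix \ref{app}), applied to $\eta v$ and the measure $\mathbf 1_B|\nabla f_n|^2dx$, gives
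\[
\int_B\rho_n^s|\nabla f_n|^2\le CM_z^s.
\]
Since $s>2-p$ and $M_z\le1$, it follows that for every $K>0$
\begin{equation}\label{In2}
\int_BI_n\le CM_z,\qquad\int_{B\cap\{\rho_n>K\}}I_n\le CK^{-(s+p-2)/2}.
\end{equation}
On the remaining part of $B$,
\[
\int_{B\cap\{\rho_n\le K\}}I_n\le CK^{1-p/2}\|(a_n-\tilde a_n)\nabla f_n\|_{L^2(B)}+CK\|b_n-\tilde b_n\|_{L^2(B)},
\]
which tends to zero by \eqref{strong}. Hence $\int_BI_n\to0$ for each unit ball $B$.

By \eqref{exit1}, the probability densities $\rho_n$ are tight. Summing the first bound in \eqref{In2} over a lattice of centres shows that $\int_{|x|>R}I_n\to0$ as $R\to\infty$, uniformly in $n$. Therefore $\langle I_n\rangle\to0$. \qed

\section{Proof of Theorem 3B}

In this section $C$ and $C_K$ do not depend on the dimension.

\subsection{The vector field}

Let $N=d-2$, $x=(x',y)\in\R^N\times\R^2$ and $r=|x'|$. Fix a nonzero $\chi\in C_c^\infty(]1,2[)$ with $0\le\chi\le1$. Put
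\[
\chi_1(r)=\tfrac14\,10^{-3/2}\chi(r/10),\qquad I=\int\chi r^{1/2}dr,\qquad\text{so that}\quad\int\chi_1r^{1/2}dr=I/4.
\]
We will choose a large $K>20$, a small $\mu>0$ and a large $L>K$, in this order and independently of $N$. Let $\gamma=L^{-1/3}$ and $r_j=L^{-j}$. Let $e_j$ be the first coordinate vector of $\R^2$ for even $j$, and the second for odd $j$. Define
\begin{gather*}
\theta_j=\frac{\mu\,y\cdot e_j}{r_j},\qquad f_j=r_j^{-2}\Big(\chi(r/r_j)\cos\theta_j+(-1)^j\chi_1(r/r_j)\Big),\\
\beta=\frac\gamma\mu\sum_{j\ge0}r_jf_{j+1}\sin\theta_j\,e_j,\qquad b=\Big(N-\frac32\Big)\frac{x'}{r^2}+\beta.
\end{gather*}
The function $f_j$ vanishes unless $r_j<r<20r_j$. So the derivatives of $\beta$ of order $l\le2$ in the variables $(r,y)$ are bounded by $Mr^{-1-l}$, where $M\ge1$ does not depend on $N$.

Take any $N\ge M^2+ML+4$. Then $\mydiv b\ge((N-\frac32)(N-2)-2M)r^{-2}\ge0$. The two terms of $b$ are orthogonal, so Hardy's inequality in $\R^N$ gives $b\in\mathbf F_\delta$ with $c(\delta)=0$ and
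\[
\delta=4\,\frac{(N-\frac32)^2+M^2}{(N-2)^2}<\frac{4N^2}{(N-1)^2}=\delta_d.
\]

\subsection{The regularized diffusion}

Let $X=(X',Y)$ be the diffusion generated by $-\Lambda_\varepsilon$. Put $R=|X'|$ and $\varrho=N\sqrt\varepsilon$. Mollifying the identity $x'/r^2=\int_0^\infty x'e^{-sr^2}ds$ gives
\[
E_\varepsilon\frac{x'}{r^2}=x'\int_0^\infty(1-4\varepsilon s)_+^{N/2-1}e^{-sr^2}ds.
\]
For $z\ge0$ we have $1-(\frac N2-1)z\le(1-z)_+^{N/2-1}\le e^{-(N/2-1)z}$. Hence $R$ is an autonomous diffusion on $]0,\infty[$, independent of the Brownian motion that drives $Y$, and
\begin{equation}\label{R}
dR=\Big(\frac1{2R}+\omega(R)\Big)dt+\sqrt2\,dB,\qquad\frac{\varrho^2}{r(r^2+2\varrho^2/N)}\le\omega(r)\le\frac{2\varrho^2}{r^3}.
\end{equation}
Its generator is $m^{-1}\partial_rm\,\partial_r$, where $m(r)=r^{1/2}\exp(-\int_r^\infty\omega)$. Integrating the bounds on $\omega$, and using $N\ge8$, we get
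\begin{equation}\label{m}
e^{-\varrho^2/r^2}\le r^{-1/2}m(r)\le\Big(1+\frac{2\varrho^2}{Nr^2}\Big)^{-N/4}\le\min\{1,16(r/\varrho)^4\}.
\end{equation}
Since $R^2-3t$ is a submartingale, the time $T$ needed to reach a level $h$ from any point below it satisfies
\begin{equation}\label{T}
\E T\le h^2,\qquad\E T^2\le Ch^4.
\end{equation}
We have $|\beta|\le M/r$ and $|\Delta\beta|\le CMN/r^3$, and the functions $r^{-1}$, $r^{-3}$ are superharmonic. Therefore
\begin{equation}\label{err}
|E_\varepsilon\beta-\beta|\le CM\min\Big\{\frac1r,\frac{\varrho^2}{Nr^3}\Big\}\le\frac{CM}N\,\omega\le\frac CL\,\omega.
\end{equation}

\subsection{Transmission of the sign}

Choose $\varepsilon=\varepsilon_n$ so that $\varrho=10r_n$, and put $\varsigma=(-1)^n$. Let $\tau_j$ be the first time at which $R=Kr_j$.

\begin{claim}\label{sign}
One can choose $K,\mu,L$ so that, for all $0\le j\le n$ and all $x$ with $r=20r_j$,
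\begin{equation}\label{Hj}
\varsigma\,\E_x\int_0^{\tau_j}f_j(X_t)\,dt\ge I/20.
\end{equation}
\end{claim}

\begin{proof}
We use downward induction on $j$. At level $j$ we rescale space and time so that $r_j=1$, and write $\tau=\tau_j$. The integral in \eqref{Hj} is invariant under this scaling. For $g$ supported in $]0,20]$,
\begin{equation}\label{green}
\E_x\int_0^\tau g(R)dt=G\int gm\,dr,\qquad G=\int_{20}^K\frac{dr}m.
\end{equation}
Since $\varrho\le10$, \eqref{m} gives $2(\sqrt K-\sqrt{20})\le G\le3\sqrt K$. We take $K$ so large that $G\ge1$.

If $j=n$, then $\varrho=10$ and $\varsigma f_n\ge\chi_1-\chi$. By \eqref{m}, the left-hand side of \eqref{Hj} is at least $GI\big(\frac1{4e}-\frac{16}{5^4}\big)\ge I/20$.

Now let $j<n$, so that $\varrho\le10/L$, and assume \eqref{Hj} at level $j+1$. Below, $o(1)$ tends to zero (in probability, if it is random) as $L\to\infty$ with $K,\mu$ fixed, uniformly in $N,n,j,x$.

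\smallskip
\emph{Step 1: the equation for the phase.} Put $\Theta=\theta_j(X)$ and $Z_t=\int_0^tf_{j+1}(X)ds$. Up to time $\tau$,
\[
d\Theta=-\gamma\sin\Theta\,dZ+dD+\sqrt2\,\mu\,dW,
\]
where $W$ is a Brownian motion independent of $R$. The process $D$ collects the terms of $\beta$ with indices $j+2,j+4,\dots$ and the error $E_\varepsilon\beta-\beta$. The terms with indices $j-2,j-4,\dots$ vanish before $\tau$, because $K<L$.

By \eqref{green} and \eqref{m}, $\E\int_0^\tau|f_{i+1}|dt\le C_Kr_{i+1}^{-1/2}$ for $i\ge j$. By \eqref{R}, $\E\int_0^\tau\omega(R)dt\le K$. So, using \eqref{err}, the expected variation of $D$ on $[0,\tau]$ is at most
\begin{equation}\label{D}
C_K\gamma\sum_{i\ge j+2}r_ir_{i+1}^{-1/2}+\frac{CK}L=o(1).
\end{equation}

\smallskip
\emph{Step 2: $\varsigma Z$ is almost increasing.} A \emph{cycle} begins when $R$ reaches $20/L$ and ends when $R$ next reaches $K/L$. The process $Z$ is constant outside cycles. On $[20/L,\infty[$ the scale density $1/m$ is comparable to $r^{-1/2}$. Hence, from $K/L$, the probability of reaching a level $h\in[L^{-1/12},K]$ before $20/L$ is comparable to $(hL)^{-1/2}$, with constants depending only on $K$. In particular, the expected number of cycles before $\tau$ is at most $C_KL^{1/2}$.

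By the induction hypothesis, the increment of $\varsigma Z$ over a cycle has conditional mean at least $I/20$, given the past at the start of the cycle. By \eqref{T}, the variation of $Z$ over a cycle has conditional second moment at most $C_K$. Apply Doob's inequality to the sums of the centred increments. Their maximum before $\tau$, and also the largest variation over one cycle, have $L^2$ norm at most $C_KL^{1/4}$. Since $\gamma L^{1/4}\to0$, we obtain, simultaneously for all $s\le t\le\tau$,
\begin{equation}\label{Z}
\gamma\varsigma(Z_t-Z_s)\ge\frac{\gamma I}{20}\,\mathsf n(s,t)-o(1),
\end{equation}
where $\mathsf n(s,t)$ is the number of cycles contained in $[s,t]$.

Let $S$ be the start of the first cycle, and let $S'$ be the first time after $S$ at which $R=L^{-1/12}$. By \eqref{T}, $S'-S=o(1)$. The number $\mathsf n(S,S')$ is geometric, with mean comparable to $L^{11/24}$. Hence
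\begin{equation}\label{gain}
\gamma\,\mathsf n(S,S')\to\infty\quad\text{in probability}.
\end{equation}

\smallskip
\emph{Step 3: the phase locks.} Put $U=\varsigma\,{\rm artanh}\cos\Theta$, so that $|\sin\Theta|=1/\cosh U$. While $U$ is finite,
\[
dU=\gamma\varsigma\,dZ-\frac\varsigma{\sin\Theta}\big(dD+\sqrt2\,\mu\,dW\big)+\varsigma\mu^2\frac{\cos\Theta}{\sin^2\Theta}\,dt.
\]
For $A>0$, let $Q^A$ be the integral of the last two terms over the times at which $|U|\le A$. On any time interval where $|U|\le A$, the increments of $U$ equal those of $\gamma\varsigma Z+Q^A$. Fix $A>1$ by $\cosh(A-1)=\mu^{-2}$. For small $\mu$ we have $A>3$.

On $\{S<\tau\}$ we have $\Theta_S=\Theta_0+\sqrt2\mu W_S+D_S$. The time $S$ is independent of $W$. Since the drift of $R$ is nonnegative, $S$ is at least the time that $\sqrt2B$ takes to reach $-10$. So $\E S^{-1/2}\le C$. The Gaussian density of $W_S$ given $S$, together with \eqref{D}, yields
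\[
\PP(S<\tau,\ |U_S|>A-1)=\PP(S<\tau,\ |\sin\Theta_S|<\mu^2)\le C\mu+o(1).
\]
On $\{S<\tau\}$, the oscillation of $Q^A$ over $[S,S']$ is $o(1)$. Suppose that $|U_S|\le A-1$. By \eqref{Z} and \eqref{gain}, except on an event of probability $o(1)$, the process $U$ leaves $]-A,A[$ before $S'$, and it does so through $A$.

Next, $\E\sup_{t\le\tau}|Q^3_t|\le C_K\mu+o(1)$ by \eqref{T} and \eqref{D}. So, by \eqref{Z}, the probability that $U$ descends from $3$ to $2$ before $\tau$ is at most $C_K\mu+o(1)$. We conclude that there is an event $\mathcal B$ with $\PP(\mathcal B)\le C_K\mu+o(1)$ such that, on $\{S<\tau\}\setminus\mathcal B$,
\[
\varsigma\cos\Theta\ge\tanh2>0.9\quad\text{throughout }[S',\tau].
\]

\smallskip
\emph{Step 4: the inductive estimate.} On $[S,S']$ we have $\chi(R)=0$. Also,
\[
\E\int_0^{S\wedge\tau}\chi(R)dt\le\int\chi(r)m(r)\int_{20/L}^r\frac{ds}{m(s)}\,dr\le C,
\]
where $C$ is independent of $K$. By \eqref{green}, \eqref{m} and \eqref{T},
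\begin{align*}
\varsigma\,\E\int_0^\tau f_j\,dt&\ge0.9\,\E\int_0^\tau\chi(R)dt-\E\int_0^\tau\chi_1(R)dt-2C-2\,\E[\tau\mathbf 1_{\mathcal B}]\\
&\ge(0.65-o(1))GI-2C-C_K\big(\mu+o(1)\big)^{1/2}.
\end{align*}
Choosing $K$ large, then $\mu$ small, then $L$ large makes this at least $I/20$.
\end{proof}

\subsection{End of the proof}

Suppose that there is only one limit semigroup. By Theorem \ref{thm1}(\textit{i}), the semigroups $e^{-t\Lambda_{\varepsilon_n}}$ then converge strongly in $C_\infty$. So the laws of the diffusions started at a fixed $x$ with $r=20$ converge weakly on path space \cite[Theorem 19.25]{Ka}.

Since the drift of $R$ is nonnegative, the time needed to pass from $K-h$ to $K+h$ tends to zero in probability as $h\downarrow0$, uniformly in $n$. Hence $\tau_0$ is almost surely a continuous function of the path under the limit law. By \eqref{T}, it is uniformly integrable. As $f_0$ is bounded and continuous, the numbers $\E_x\int_0^{\tau_0}f_0(X_t)dt$ converge as $n\to\infty$.

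But by Claim \ref{sign} these numbers are at least $I/20$ for even $n$ and at most $-I/20$ for odd $n$. This contradiction proves Theorem 3B. \qed

\appendix

\section{Two classical inequalities}\label{app}

\noindent\textbf{Weighted Poincar\'e inequality} \cite[Lemma 3]{M}. Let $\Psi\ge0$ be a nonzero continuous function with compact support and convex superlevel sets. Then for smooth $f$,
\[
\langle\Psi|f-\bar f|^2\rangle\le C_\Psi\langle\Psi|\nabla f|^2\rangle,\qquad\bar f=\langle\Psi f\rangle/\langle\Psi\rangle.
\]

\medskip
\noindent\textbf{Adams' inequality} \cite{Ad}. Let $d\ge3$ and $d-2<\kappa\le d$. Let $\mathsf m$ be a Borel measure with $\mathsf m(B(z,r))\le Ar^\kappa$ for all $z$ and $r$. Then for $f\in C_c^\infty$,
\[
\|f\|_{L^q(\mathsf m)}\le C_{d,\kappa}A^{1/q}\|\nabla f\|_2,\qquad q=\frac{2\kappa}{d-2}.
\]

\end{document}
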